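# The implicational fragment of the Lambek calculus with contraction is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chvalovský and Horčík proved that the full Lambek calculus with contraction, $\mathbf{FL_c}$, is undecidable. Their encoding uses the lattice connectives. We show that provability in $\mathbf{FL_c}$ is already $\Sigma^0_1$-complete for formulas built from one variable by one implication. It follows that the purely multiplicative Lambek calculus with contraction is undecidable. We also show that a fragment of $\mathbf{FL_c}$ is decidable exactly when it contains no implication.

## 1. Introduction

The basic substructural logics are obtained from the full Lambek calculus $\mathbf{FL}$ by adding some of exchange, weakening and contraction. All of them except $\mathbf{FL_c}$ have long been known to be decidable [5]. The algebras of $\mathbf{FL_c}$ are the *square-increasing* residuated lattices, those satisfying $x\le x^2$, with an arbitrary constant $0$.

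### Previous results

- Horčík [9] proved that the word problem for square-increasing residuated lattices is undecidable. This concerns derivability from hypotheses.
- Chvalovský and Horčík [2] proved that provability in $\mathbf{FL_c}$ is undecidable, even in its positive fragment. Their encoding uses lattice connectives. This is the best previous result on provability in $\mathbf{FL_c}$; see [3] for a recent overview.
- Multiplicative Lambek calculi are undecidable when they have a modality with *non-local* contraction, which places a copy of a formula far from the original [10]. Kanovich, Kuznetsov and Scedrov [11] extended this to modalities constrained by brackets, with only one implication.

The recent undecidability theorems for bunched implications [6] and positive relevant logics [12] also concern languages with lattice connectives. To my knowledge, the decision problem was open for every fragment of $\mathbf{FL_c}$ that has an implication but no lattice connective. The commutative counterpart of the implicational fragment is relevant implication, which Kripke showed to be decidable in 1959 [13].

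### New results

**Theorem 1.** There are a $\Sigma^0_1$-complete set $H\subseteq\mathbb N$, a computable sequence of formulas $\theta_m$ built from **one variable and one implication**, and a distributive square-increasing residuated lattice $\mathbf A$, such that:

1. if $m\in H$, then $\theta_m$ is provable in $\mathbf{FL_c}$;
2. if $m\notin H$, then $\theta_m$ is not valid in $\mathbf A$.

Thus every logic that contains the one-variable implicational theorems of $\mathbf{FL_c}$ and is sound for $\mathbf A$ is undecidable.

**Theorem 2.** Let $\mathcal C\subseteq\{\cdot,\backslash,/,\wedge,\vee,1,0\}$. Provability in $\mathbf{FL_c}$ of sequents with connectives in $\mathcal C$ is $\Sigma^0_1$-complete if $\mathcal C$ contains $\backslash$ or $/$, and is decidable otherwise.

Section 7 gives consequences for categorial grammars, finite models and cyclic linear logic.

### Method

The key idea is the *internalisation* of a finite theory without weakening from [11, §9], which builds on [10]. Each axiom $R$ is put into the antecedent next to a formula $(s/s)/R$ that can neutralise it. Soundness is then proved by erasing the theory. We also use the idea of rotating the antecedent, due to Buszkowski [1] and simplified in [11, §11]. As in [9], square-free words protect the data from contraction.

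In [11], a modality moves the theory through the data, and weakening in an auxiliary calculus justifies erasing it. We have neither. Instead we rotate by contraction alone, using
$$XY\,XY=X\,(YX)\,Y.$$
We justify the erasure by an explicit model in which every axiom has the same value, so that the neutralising formulas are valid as well.

## 2. Preliminaries

### Sequents

Write $A\to B$ for $B/A$, associating to the right. Juxtaposition of formulas denotes a sequence, never a product. For $\Gamma=A_1\dots A_k$, the notation $\Gamma\to B$ means $A_1\to\dots\to A_k\to B$. A formula $\Gamma\to B$ is provable if and only if the sequent $\Gamma\Rightarrow B$ is.

Our derivations use only axioms $A\Rightarrow A$, cut, and the following rules, with all antecedents non-empty:
$$
\frac{\Gamma A\Rightarrow B}{\Gamma\Rightarrow A\to B}\,(\mathrm{abs})\qquad
\frac{\Gamma\Rightarrow A\to B\quad\ \Delta\Rightarrow A}{\Gamma\Delta\Rightarrow B}\,(\mathrm{app})\qquad
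\frac{\Gamma\,\Pi\,\Pi\,\Delta\Rightarrow C}{\Gamma\,\Pi\,\Delta\Rightarrow C}\,(\mathrm c).
$$
These are derivable in $\mathbf{FL_c}$. Rule (c) is contraction applied to the product of $\Pi$, and it is the form of contraction used in the cut-free calculus for $\mathbf{FL_c}$ [4]. A *fragment* of $\mathbf{FL_c}$ always means the set of its provable sequents in a given language.

### Closed languages

A *contraction* of a word replaces a factor $zz$, with $z\ne\varepsilon$, by $z$. A word with no such factor is *square-free*. A language $X\subseteq\Omega^*$ is *closed* if it is closed under contractions. Let ${\downarrow}X$ be the least closed language containing $X$.

The closed languages form a distributive residuated lattice $\mathbf A(\Omega)$ with operations $\cap$ and $\cup$, product ${\downarrow}(XY)$, unit $\{\varepsilon\}$, and residual
$$X\to Y=\{w: wX\subseteq Y\}.$$
Indeed, $X\to Y$ is closed when $Y$ is, and ${\downarrow}(ZX)\subseteq Y$ is equivalent to $Z\subseteq X\to Y$. The other residual is symmetric. Since $X\subseteq{\downarrow}(XX)$, this algebra is square-increasing.

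Write $\|A\|$ for the value of $A$ under a valuation in $\mathbf A(\Omega)$. Every theorem $A$ of $\mathbf{FL_c}$ satisfies $\varepsilon\in\|A\|$. Moreover,
$$\|A_1\dots A_k\to B\|=\{w: w\,\|A_1\|\cdots\|A_k\|\subseteq\|B\|\},$$
with ordinary concatenation on the right.

**Lemma 3.**

(a) Unions, intersections and inverse homomorphic images of closed languages are closed.

(b) If $y$ is square-free and its first letter occurs only once in it, then $\Omega^*y$ is closed. Symmetrically, $y\Omega^*$ is closed if $y$ is square-free and its last letter occurs only once.

*Proof.* Part (a) is immediate. For (b), let $y$ be a suffix of $xzzx'$, with $z\neq\varepsilon$. It cannot begin before the first $z$, since it is square-free. It cannot begin at a position of the first $z$, since its first letter would recur in the second. So $y$ is a suffix of $zx'$, and hence of $xzx'$. ∎

## 3. A machine that tolerates contraction

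A *swap machine* has a finite alphabet $D$, a finite set $Q$ of states, a final state $f$, a final word $\omega\in D^*$, and finitely many instructions $(q,\alpha,\beta,r)\in Q\times D^*\times D^*\times Q$. Its configurations are triples $(q;u,v)$ with $u,v\in D^*$. An instruction permits the steps
$$(q;\,u\alpha,\,v)\ \leadsto\ (r;\,v,\,u\beta).$$
A configuration is *accepted* if some run from it reaches a configuration $(f;u\omega,v\omega)$. Every swap machine has the following property.

**(P)** If $(q;u,v)$ is accepted, so is $(q;xu,yv)$ for all $x,y\in D^*$.

We need two more properties.

**(C)** Contracting either word of an accepted configuration gives an accepted configuration.

**(U)** For every instruction $(q,\alpha,\beta,r)$, some configuration $(r;v,u\beta)$ is accepted.

**Lemma 4.** There are a swap machine satisfying (C) and (U), a state $e$, and a computable sequence of words $u_m$, such that
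$$H=\{m:(e;u_m,u_0)\text{ is accepted}\}$$
is $\Sigma^0_1$-complete.

*Proof.* By Minsky's theorem [15], there is a two-counter machine for which the set of $m$ such that $(e;m,0)$ reaches $(f;0,0)$ is $\Sigma^0_1$-complete. Its transitions are increments, decrements of a positive counter, and zero tests.

Let $h(a)=abc$, $h(b)=ac$, $h(c)=b$, and put $w_m=h^m(a)$. By Thue's theorem, every $w_m$ is square-free [14, Ch. 2]. We also use two evident facts:

- (i) none of $h(a),h(b),h(c)$ is a suffix of another;
- (ii) $w_m$ ends in $b$ or $c$ if and only if $m\ge1$.

*Step 1: a two-stack machine.* Let $D=\{a,b,c,\#,\dagger\}$. Each instruction of this machine changes the state and replaces a specified suffix of one stack by a specified word. To *test* a suffix is to replace it by itself. The *visible content* of a stack is the part after its last $\#$. A counter value $m$ is represented by visible content $w_m$.

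A zero test is simulated by testing for the suffix $\#a$. The machine accepts in state $f$ when both stacks end in $\#a$.

For an increment or decrement, let $X$ be the stack of the affected counter and $Y$ the other stack. Consider the following block of instructions from $q^-$ to $q^+$. Its internal states are fresh, and $x$ ranges over $\{a,b,c\}$.

| No. | State change | Action |
|---|---|---|
| 1 | $q^-\to i_\varepsilon$ | push $\dagger$ on $Y$ |
| 2 | $i_\varepsilon\to i_x$ | pop $x$ from $X$ |
| 3 | $i_x\to i_\varepsilon$ | push $x$ on $Y$ |
| 4 | $i_\varepsilon\to j_\varepsilon$ | test that $X$ ends in $\#$ |
| 5 | $j_\varepsilon\to j_x$ | pop $x$ from $Y$ |
| 6 | $j_x\to j_\varepsilon$ | push $h(x)$ on $X$ |
| 7 | $j_\varepsilon\to k$ | pop $\dagger$ from $Y$ |
| 8 | $k\to q^+$ | test that $X$ ends in $b$ or $c$ |

An increment from $q^-$ to $q^+$ is simulated by this block. A decrement from $q^+$ to $q^-$ is simulated by a copy with every instruction reversed.

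For $m,n\ge0$, consider the configurations in which both stacks contain $\#$ and the visible contents are as follows. Here $x\in\{\varepsilon,a,b,c\}$, $yxz=w_m$, and $z^R$ is the reversal of $z$.

| State | $X$ | $Y$ |
|---|---|---|
| $q^-$ | $w_m$ | $w_n$ |
| $i_x$ | $y$ | $w_n\dagger z^R$ |
| $j_x$ | $h(y)$ | $w_n\dagger z^R$ |
| $k$ or $q^+$ | $w_{m+1}$ | $w_n$ |

Each of the eight instructions, executed forwards or backwards, preserves this description with the same $m,n$. For instruction 6 executed backwards, this uses (i). The other cases are immediate. By (ii), the block cannot be entered backwards when the visible content of $X$ is $w_0$. The block can always be traversed between the first and last rows of the table. It therefore simulates the counter transition exactly.

Call a configuration *regular* if it occurs in one of these tables, or if it has a counter-machine state and visible contents of the form $w_m,w_n$. We have shown that predecessors of regular configurations are regular. Final configurations are regular, so every accepted configuration is regular.

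The visible contents of a regular configuration are square-free. Indeed, $y$ and $z$ are factors of $w_m$, the word $h(y)$ is a factor of $w_{m+1}$, and $\dagger$ occurs at most once in each visible content. By Lemma 3(b), contracting a stack leaves its visible content unchanged. No instruction removes the last $\#$ or looks below it, so acceptance depends only on the state and the visible contents. Hence contraction preserves acceptance.

*Step 2: a swap machine.* Take two copies $q^1,q^2$ of each state $q$. Let both $(q^1;u,v)$ and $(q^2;v,u)$ represent the two-stack configuration $(q;u,v)$. Include the idle instructions $(q^j,\varepsilon,\varepsilon,q^{3-j})$. For each instruction from $q$ to $r$ that replaces $\alpha$ by $\beta$ on stack $j$, include $(q^j,\alpha,\beta,r^{3-j})$.

Use $e^1$ and $f^1$ as the initial and final states, and put $\omega=\#a$ and $u_m=\#w_m$. A configuration is accepted exactly when the one it represents is accepted. This gives (C) and the claim about $H$.

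Finally, delete all instructions that violate (U). They occur in no accepting run, so acceptance is unchanged. This deletion is made once in a fixed finite machine and need not be effective. ∎

Fix this swap machine from now on.

## 4. The encoding

For $t\in\mathbb Z_3$, write $t'=t+1$ and $t''=t+2$. Let $M=\{q_t:q\in Q,\ t\in\mathbb Z_3\}$. We call $q_t$ a *marker* of *phase* $t$. For now, the propositional variables are the elements of $D\cup M$ and two further variables $s,g$.

Put $G=g\to s$. The *program* consists of $G$ and the following formulas:
$$
\begin{aligned}
&(\mathrm E)\quad && G\to x\to G,\\
&(\mathrm T) && G\ p_t\ (\beta\,r_{t''}\to s)\ \alpha\ p_t\ G\ q_{t'}\ \to\ s,\\
&(\mathrm F) && G\,\omega\,p_t\ G\,\omega\,f_{t'}\ G\,\omega\,p_t\ G\,\omega\,f_{t'}\ \to\ s.
\end{aligned}
$$
Here $x\in D$, $p\in Q$, $t\in\mathbb Z_3$, and $(q,\alpha,\beta,r)$ ranges over the instructions. List the program as $R_1,\dots,R_n$ with $R_n=G$, and define
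$$I=s\to s,\qquad N_i=R_i\to I,\qquad \Phi=N_1R_1\dots N_nR_n.$$

**Lemma 5 (internalisation).** The sequent $\Phi\Rightarrow R_i$ is derivable for every $i$.

*Proof.* Call a formula of the form $\Gamma\to s$ an *$s$-formula*. If $A=\Gamma\to s$, then (app) gives $I\,A\,\Gamma\Rightarrow s$, and (abs) gives
$$I\,A\Rightarrow A.\tag{1}$$
Every $R_i$ is an $s$-formula. For $i<n$, we also have $R_i=G\to B$ for some $B$. From (1) with $A=G$, we obtain $R_i\,I\,G\Rightarrow B$, and therefore
$$R_i\,I\Rightarrow R_i\qquad(i<n).\tag{2}$$
Cuts with (1) and (2) give $I^{\,i}\,R_i\,I^{\,n-i}\Rightarrow R_i$. Further cuts with $N_jR_j\Rightarrow I$ give
$$N_1R_1\dots N_iR_i\ R_i\ N_{i+1}R_{i+1}\dots N_nR_n\Rightarrow R_i.$$
Contract the two adjacent copies of $R_i$. ∎

Combining Lemma 5 with (app) and contraction of $\Phi\Phi$ gives the following principle.

> **(∗)** Suppose that $A_1\dots A_k\to B$ is in the program, that every $\Gamma_j\Rightarrow A_j$ is derivable, and that $\Gamma_1$ begins with $\Phi$. Then $\Gamma_1\dots\Gamma_k\Rightarrow B$ is derivable.

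**Lemma 6.** If $(q;u,v)$ is accepted, then for all $p\in Q$ and $t\in\mathbb Z_3$ the sequent
$$\Phi\,u\,p_t\ \Phi\,v\,q_{t'}\Rightarrow s$$
is derivable.

*Proof.* First, $\Phi\,x\Rightarrow G$ is derivable for every $x\in D^*$. This follows by induction on $x$ from $\Phi\Rightarrow G$, using (∗) with (E).

Now use induction on the length of an accepting run. Let $\Delta$ be the required antecedent. By (c), it suffices to derive $\Delta\Delta\Rightarrow s$.

For a final configuration, $\Delta=(\Phi u)\,\omega\,p_t\,(\Phi v)\,\omega\,f_{t'}$. Then $\Delta\Delta\Rightarrow s$ follows from (∗) with (F).

Otherwise, let the first step be $(q;u\alpha,v)\leadsto(r;v,u\beta)$. The induction hypothesis gives
$$\Phi\,v\,q_{t'}\ \Phi\,u\,\beta\,r_{t''}\Rightarrow s.$$
By (abs), we obtain $\Phi\,v\,q_{t'}\,\Phi\,u\Rightarrow\beta\,r_{t''}\to s$. Now $\Delta=\Phi\,u\alpha\,p_t\,\Phi\,v\,q_{t'}$, and so
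$$\Delta\Delta=(\Phi\,u\alpha)\ p_t\ (\Phi\,v\,q_{t'}\,\Phi\,u)\ \alpha\ p_t\ (\Phi\,v)\ q_{t'}.$$
These segments derive the successive arguments of (T). Apply (∗). ∎

## 5. The countermodel

Let $\Omega$ be any alphabet containing $\Sigma=D\cup M\cup\{g\}$. We will interpret $s$ by a closed language $S\subseteq\Sigma^*$.

Let $\mu:(D\cup M)^*\to\mathbb Z_3^*$ be the homomorphism that erases $D$ and replaces each marker by its phase. Here $\mathbb Z_3^*$ is the set of words over $\mathbb Z_3$. Define
$$L_t=t\,t'\,\mathbb Z_3^*\,t''\,t'\,t\,t',\qquad W_t=\{t\,t',\ t\,t'\,t\,t'\}\cup L_t.$$
These sets have four properties.

**(W1)** Every word in $W_t$ ends in $t'$.

**(W2)** If $\xi\,t''\in W_{t'}$, then $t\,\xi\,t\,t'\in W_t$. Indeed, either $\xi=t'$, which gives $tt'tt'$, or $\xi$ begins with $t'$ and ends with $t''t'$, which gives a word in $L_t$.

**(W3)** If $\xi\,tt'tt'\in W_t$, then $\xi=\varepsilon$. This holds because words in $L_t$ end in $t''t'tt'$ and $t''\ne t$.

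**(W4)** $L_t$ is closed. It is the intersection of $tt'\mathbb Z_3^*$ and $\mathbb Z_3^*t''t'tt'$, so Lemma 3 applies.

Say that a word *displays* the configuration $(q;u,v)$ if it has one of the forms
$$u\ p_t\ v\ q_{t'}\qquad\text{or}\qquad x\ p_t\ v\ q_{t'}\ u\ p_t\ y\ q_{t'},\tag{3}$$
where $p\in Q$, $t\in\mathbb Z_3$ and $x,y\in D^*$. A word displays at most one configuration.

Let $S'$ consist of the words $w\in(D\cup M)^*M$ such that

- $\mu(w)\in W_0\cup W_1\cup W_2$, and
- if $w$ displays a configuration, that configuration is accepted.

Put $S=D^*g\cup S'$.

**Lemma 7.** The language $S$ is closed, and $D^*S\subseteq S$.

*Proof.* Prefixing a word from $D^*$ does not change the markers. It changes the displayed configuration only in the first form of (3), where (P) applies. Thus $D^*S\subseteq S$.

The language $D^*g$ is closed. Let $w\in S'$, and let $w^-$ result from contracting a factor $zz$ of $w$. Then $w^-$ still ends in a marker.

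If $\mu(w)\in L_t$, then $\mu(w^-)\in L_t$ by (W4). So $w^-$ has at least six markers, displays nothing, and belongs to $S'$. We may therefore assume that $\mu(w)$ is $tt'$ or $tt'tt'$.

Suppose that $z$ contains no marker. Then $w$ and $w^-$ have the same sequence of markers. Any configuration displayed by $w^-$ is equal to, or a contraction of, one displayed by $w$. Hence $w^-\in S'$ by (C).

Suppose that $z$ contains a marker. Adjacent markers of $w$ have different phases, so $zz$ contains four markers and $w$ has the second form in (3). In particular, $(q;u,v)$ is accepted. The second $z$ contains the last marker and hence ends at the end of $w$. Both copies of $z$ therefore end in $q_{t'}$, which forces $z=u\,p_t\,y\,q_{t'}$. It follows that $y=v$ and $x=x'u$ for some $x'$. Thus
$$w^-=x'u\ p_t\ v\ q_{t'},$$
which belongs to $S'$ by (P). ∎

Define a valuation in $\mathbf A(\Omega)$ by $\|s\|=S$ and $\|x\|=\{x\}$ for $x\in\Sigma$.

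**Lemma 8.** Every program formula $R$ has $\|R\|=D^*$.

*Proof.* We have $\|G\|=\{w:wg\in S\}=D^*$. Consequently a formula (E) has value $\{w:wD^*x\subseteq D^*\}=D^*$.

Let $R=A_1\dots A_k\to s$ be a formula (T) or (F), with parameter $t$. Put $X=\|A_1\|\cdots\|A_k\|$. We claim:

- (a) $X\subseteq S'$;
- (b) some $w_0\in X$ has $\mu(w_0)=tt'tt'$.

These claims suffice. By (a) and Lemma 7, $D^*\subseteq\|R\|$. Conversely, let $w\in\|R\|$. Then $ww_0\in S'$, and $\mu(w)\,tt'tt'\in W_t$ by (W1). By (W3), $\mu(w)=\varepsilon$, so $w\in D^*$.

*Case (F).* Every word of the non-empty set $X$ has phase word $tt'tt'$ and displays a configuration $(f;u\omega,v\omega)$. Both claims follow.

*Case (T).* The elements of $X$ are the words
$$w=x\ p_t\ z\ \alpha\ p_t\ y\ q_{t'}\qquad\text{with }x,y\in D^*\text{ and }z\,\beta\,r_{t''}\in S'.$$
By (W1), $\mu(z)\,t''\in W_{t'}$. Hence $\mu(w)\in W_t$ by (W2), and $w$ has at least four markers.

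If $w$ displays a configuration, it does so in the second form of (3). Then $z=v\,q_{t'}\,u$ with $u,v\in D^*$, and the configuration is $(q;u\alpha,v)$. The word $z\beta r_{t''}\in S'$ displays $(r;v,u\beta)$, which is therefore accepted. So its predecessor $(q;u\alpha,v)$ is accepted. This proves (a).

For (b), use (U) to choose an accepted configuration $(r;v,u\beta)$, and take $z=v\,q_{t'}\,u$. ∎

Define
$$\Gamma_m=\Phi\ u_m\ e_0\ \Phi\ u_0\ e_1,$$
where $e_0,e_1$ are the markers of the initial state with phases $0$ and $1$.

**Proposition 9.** If $m\in H$, then $\Gamma_m\Rightarrow s$ is derivable. If $m\notin H$, then $\varepsilon\notin\|\Gamma_m\to s\|$.

*Proof.* The first statement is Lemma 6. By Lemmas 7 and 8, we have $\varepsilon\in\|R_i\|$ and $\|R_i\|S=D^*S\subseteq S$. The latter inclusion says that $\varepsilon\in\|N_i\|$. So the value of every formula of $\Phi$ contains $\varepsilon$.

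If $\varepsilon\in\|\Gamma_m\to s\|$, it follows that $u_m\,e_0\,u_0\,e_1\in S$. This word displays $(e;u_m,u_0)$, so $m\in H$. ∎

This proves that the implicational fragment is undecidable.

## 6. Reduction to one variable

Let $o$ be a variable. For $n\ge1$, put $L=2n+2$ and define
$$U_0=o,\qquad V_k=U_k\to o,\qquad U_{k+1}=V_k\to o,$$
$$F_i=V_L\to(U_{2i-1}\to U_{2i})\to o\qquad(1\le i\le n).$$
Assume that $\Omega$ contains letters $d_0,\dots,d_L$ outside $\Sigma$. Let $C=\{c_0,\dots,c_L\}$ be disjoint from $\Omega$, and let $\pi:(\Omega\cup C)^*\to\Omega^*$ erase $C$.

**Lemma 10.** For any closed languages $X_1,\dots,X_n\subseteq\Sigma^*$, there is a value of $o$ in $\mathbf A(\Omega\cup C)$ under which $\|F_i\|=\pi^{-1}(X_i)$ for all $i$.

*Proof.* **Ranks.** Give $c_k$ the *height* $\lceil k/2\rceil$. The height of a non-empty word $u\in C^*$ is the greatest height of its letters. Its *rank* $\rho(u)$ is the index of its last letter of that height. The empty word has height and rank $-1$. Thus
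$$\rho(uv)=\begin{cases}\rho(u)&\text{if $u$ has greater height than $v$,}\\ \rho(v)&\text{otherwise.}\end{cases}$$
Contraction does not change rank.

**The value of $o$.** For $u,v\in C^*$ with $\rho(u)\le l$, define the *level* of the word $u\,d_l\,v$ to be $l+1$ if $l$ is odd and $\rho(u)=l$, and $l$ otherwise. Levels are at most $L$, since $L$ is even.

Let $J$ be the set of these words for which $\rho(v)$ is smaller than the level. Let $J_k$ be the set of words in $J$ of level at least $k$. Note that $d_k\in J_k$. The language $J$ is closed, since a square in $u\,d_l\,v$ lies inside $u$ or inside $v$. Moreover:
$$\text{if $z\in J_k$, $w\in C^*$ and $\rho(w)\le k$, then $wz\in J$ and its level is at least that of $z$.}\tag{4}$$
To see this, write $z=u\,d_l\,v$. If its level is $l$, then $\rho(wu)\le l$. If its level is $l+1$, then the height of $w$ is at most that of $u$, so $\rho(wu)=l$.

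Next put
$$K_i=\pi^{-1}(X_i)\ \cap\ (\Omega\cup C)^*\,c_{2i-1}\,\{c_0,\dots,c_{2i-2}\}^*,\qquad K=\bigcup_{i=1}^nK_i.$$
The second condition in $K_i$ says that the word ends in $c_{2i-1}$ after $c_0,\dots,c_{2i-2}$ are erased. So $K_i$ is closed by Lemma 3. Words in $K$ contain no letter $d_l$. We have $C^*K_i\subseteq K_i$, and
$$K_i\,w\subseteq K_i\quad\text{if }w\in C^*\text{ and }\rho(w)\le2i-1,\tag{5}$$
because such a word $w$ either uses only $c_0,\dots,c_{2i-2}$, or has $c_{2i-1}$ as its last other letter.

Interpret $o$ by the closed language $O=J\cup K$.

**Claim 1.** For $0\le k\le L$,
$$\|U_k\|\subseteq O,\qquad \|U_k\|\cap J=J_k,\qquad \|V_k\|=\{w\in C^*:\rho(w)\le k\}.$$

The statements about $U_0$ are immediate. Assume those about $U_k$. If $w\in\|V_k\|$, then $wd_k\in O$, and hence $wd_k\in J$. So $w\in C^*$ and $\rho(w)\le k$. The converse follows from (4) and $C^*K\subseteq K$.

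Now let $k<L$. Since $\varepsilon\in\|V_k\|$, we have $\|U_{k+1}\|\subseteq O$. Let $z=u\,d_l\,v\in J$ have level $\lambda$. If $\lambda>k$, then $\rho(vw)<\lambda$ for every $w\in\|V_k\|$, so $z\in\|U_{k+1}\|$. Conversely, $z\in\|U_{k+1}\|$ implies $zc_k\in J$, and then $k\le\rho(vc_k)<\lambda$. This proves Claim 1.

**Claim 2.** For odd $k<L$, the set $\|U_k\to U_{k+1}\|$ contains $c_k$ and consists of words in $C^*$ of rank $k$.

If $w$ belongs to this set, then $wd_k\in J_{k+1}$. This forces $w\in C^*$ and $\rho(w)=k$.

It remains to show that $c_kz\in\|U_{k+1}\|$ for every $z\in\|U_k\|$. There are three cases.

- If $z\in J_{k+1}$, apply (4).
- If $z\in J$ has level exactly $k$, then $z=u\,d_k\,v$ with $\rho(u)<k$, because $k$ is odd. Then $u$ has smaller height than $c_k$. So $\rho(c_ku)=k$ and $c_kz\in J_{k+1}$.
- If $z\in K$, then $zc_{k-1}\in O$, because $c_{k-1}\in\|V_{k-1}\|$. Hence $zc_{k-1}\in K_i$ for some $i$. Since $k-1$ is even, this forces $k-1\le2i-2$ and $z\in K_i$. By (5), $c_kz\,\|V_k\|\subseteq K_i$, as required.

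**The value of $F_i$.** By Claim 1, $\|V_L\|=C^*$. If $\pi(w)\in X_i$, then Claim 2 gives
$$w\,C^*\,\|U_{2i-1}\to U_{2i}\|\subseteq K_i,$$
so $w\in\|F_i\|$.

Conversely, let $w\in\|F_i\|$. Then $w\,c_Lc_{2i-1}\in O$. This word is not in $J$, because every word of $C^*c_Lc_{2i-1}$ has rank $L$. So it lies in some $K_j$. Its last letter outside $\{c_0,\dots,c_{2j-2}\}$ is $c_{2i-1}$ or $c_L$, and must equal $c_{2j-1}$. Hence $j=i$ and $\pi(w)\in X_i$. ∎

**Proof of Theorem 1.** List the variables of Section 4 as $x_1,\dots,x_n$, and let $X_1,\dots,X_n\subseteq\Sigma^*$ be their values from Section 5. Let $\sigma$ substitute $F_i$ for $x_i$, and put
$$\theta_m=\sigma(\Gamma_m\to s),\qquad \mathbf A=\mathbf A(\Omega\cup C).$$
If $m\in H$, then $\theta_m$ is provable by Proposition 9 and substitution.

Since $\pi$ is a surjective homomorphism,
$$\pi^{-1}(X)\to\pi^{-1}(Y)=\pi^{-1}(X\to Y).$$
By Lemma 10 and induction on $A$, the value of $\sigma(A)$ is the inverse image under $\pi$ of the value of $A$ from Section 5. If $m\notin H$, Proposition 9 therefore gives $\varepsilon\notin\|\theta_m\|$. ∎

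## 7. All fragments, and further consequences

**Proof of Theorem 2.** Provability is recursively enumerable. If $\mathcal C$ contains an implication, Theorem 1 or its mirror image gives $\Sigma^0_1$-hardness.

Now consider sequents without implications. The constant $0$ can be treated as a variable. We use the standard cut-free calculus for $\mathbf{FL}$ together with (c), which is complete for $\mathbf{FL_c}$ [4].

Give variables weight $1$ and the unit weight $0$. Extend weight by interpreting $\cdot,\wedge,\vee$ as $+,\min,\max$. The weight of a sequence is the sum of the weights of its members. By induction on cut-free proofs, the antecedent of a provable sequent weighs no more than its succedent.

By induction on formulas, every formula $A$ of weight $0$ satisfies $A\le1$. For $x,y\le1$ we have
$$xy\le x\wedge y\le(x\wedge y)^2\le xy.$$
So formulas of weight $0$ are idempotent and commute with each other. *Normalise* a sequence by keeping only the first occurrence of each formula within each maximal block of weight-$0$ formulas. Normalising an antecedent does not affect provability.

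Given a sequent, let $T$ be its set of subformulas and $b$ the greatest weight in $T$. There are finitely many normal sequences over $T$ of weight at most $b$. Form all instances of the axioms and cut-free rules over $T$ whose sequence variables take such values, and normalise their premises and conclusions. This gives a finite computable set of sound inferences.

Normalising the parts of a sequence first does not change the normal form of the whole. Hence every cut-free proof over $T$, normalised sequent by sequent, uses only these inferences. Provability is decided by closing under this finite set. ∎

**Corollary 11.**

1. The Lambek calculus in the language $\{\cdot,\backslash,/\}$, with cut and contraction, is undecidable, with or without the restriction to non-empty antecedents.
2. Some categorial grammar over this calculus, with one type per letter, generates a $\Sigma^0_1$-complete language.
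3. Some one-variable implicational formula is valid in all finite square-increasing residuated lattices but is not provable in $\mathbf{FL_c}$.
4. The one-variable implicational fragment of cyclic involutive $\mathbf{FL_c}$ is undecidable. Hence so is multiplicative cyclic linear logic with cut and contraction.

*Proof.* (1) The derivations of $\Gamma_m\Rightarrow s$ have non-empty antecedents, and (c) is derivable using product and cut. Both versions of the calculus are sound for $\mathbf A(\Omega)$. Apply Proposition 9.

(2) All the $\Gamma_m$ are words over one finite set of formulas. Take this set as the alphabet, give each letter itself as its type, and use $s$ as the goal type.

(3) Otherwise the unprovable formulas of this fragment could be enumerated by searching for finite countermodels, and the fragment would be decidable.

(4) Include one more unused letter $\natural$ in $\Omega$. With $O$ as in Lemma 10, put
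$$Z=\{u\,\natural\,v: vu\in O\}.$$
This language is closed, because $\natural$ occurs exactly once in each of its words. It is also cyclic: $xy\in Z$ if and only if $yx\in Z$.

By the standard double-negation construction [5], the languages $X\to Z$ form a cyclic involutive residuated lattice with the same residuals as $\mathbf A$. Its product and unit are the double negations of those of $\mathbf A$. It is therefore square-increasing, and an element lies above its unit exactly when it contains $\varepsilon$. This algebra contains $O=\{\natural\}\to Z$, so it refutes $\theta_m$ for every $m\notin H$. For $m\in H$, the formula $\theta_m$ remains provable using only multiplicative rules, cut and contraction. ∎

## References

1. W. Buszkowski, Some decision problems in the theory of syntactic categories, *Z. Math. Logik Grundlagen Math.* 28 (1982), 539–548.
2. K. Chvalovský and R. Horčík, Full Lambek calculus with contraction is undecidable, *J. Symbolic Logic* 81 (2016), 524–540.
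3. N. Galatos, V. Greati, R. Ramanayake and G. St. John, Complexities of well-quasi-ordered substructural logics, arXiv:2504.21674 (2025).
4. N. Galatos and P. Jipsen, Residuated frames with applications to decidability, *Trans. Amer. Math. Soc.* 365 (2013), 1219–1249.
5. N. Galatos, P. Jipsen, T. Kowalski and H. Ono, *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*, Elsevier, 2007.
6. N. Galatos, P. Jipsen, S. B. Knudstorp and R. Ramanayake, The logic of bunched implications is undecidable, arXiv:2603.01595 (2026).
7. J. Lambek, The mathematics of sentence structure, *Amer. Math. Monthly* 65 (1958), 154–170.
8. D. Yetter, Quantales and (noncommutative) linear logic, *J. Symbolic Logic* 55 (1990), 41–64.
9. R. Horčík, Word problem for knotted residuated lattices, *J. Pure Appl. Algebra* 219 (2015), 1548–1563.
10. M. Kanovich, S. Kuznetsov, V. Nigam and A. Scedrov, Subexponentials in non-commutative linear logic, *Math. Structures Comput. Sci.* 29 (2019); arXiv:1709.03607.
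11. M. Kanovich, S. Kuznetsov and A. Scedrov, The multiplicative-additive Lambek calculus with subexponential and bracket modalities, arXiv:2008.00075 (2020).
12. S. B. Knudstorp, Undecidability in relevant logic, arXiv:2605.29880 (2026).
13. S. Kripke, The problem of entailment (abstract), *J. Symbolic Logic* 24 (1959), 324.
14. M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.
15. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
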